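\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\g}[1]{\mathfrak{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Ricci soliton subgroups of nilpotent Iwasawa groups]{A short classification of codimension one Ricci soliton subgroups of nilpotent Iwasawa groups}
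\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be the nilpotent Iwasawa group of an irreducible symmetric space of non-compact type. Sanmart\'in-L\'opez classified the codimension one subgroups of $N$ that are Ricci solitons with the induced metric. We give a short, self-contained proof, based on comparing the Ricci operator of the subgroup with a derivation of the ambient Lie algebra. The proof also shows that one space, $Sp_{2,2}/Sp_2Sp_2$, has to be added to the original list.
\end{abstract}

\subjclass[2020]{53C40, 53C35, 53C25}
\keywords{Nilsoliton, Iwasawa group, symmetric space, restricted root system}
\maketitle

\section{Introduction}\label{section:introduction}

A left invariant metric on a simply connected nilpotent Lie group is a Ricci soliton precisely when its Ricci operator has the form
\[
\Ric = D + k\id,
\]
with $k\in\R$ and $D$ a derivation of the Lie algebra~\cite[Proposition~1.1]{La01}. Such metrics are called \emph{nilsolitons}. By the solution of the Alekseevskii conjecture~\cite{BL} and Lauret's structure theory~\cite{La11}, they are the building blocks of homogeneous Einstein manifolds of negative scalar curvature and of expanding homogeneous Ricci solitons.

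Symmetric spaces of non-compact type are a rich source of nilsolitons. Let $G=KAN$ be an Iwasawa decomposition of the identity component of the isometry group of such a space. Then $N$ is a nilsoliton, and Tamaru's work~\cite{Ta} shows that so are the nilradicals of all parabolic subgroups of $G$. Conversely, Jablonski's embedding theorem~\cite{Ja} implies that every nilsoliton is a subgroup of some $N$ with the induced metric; see~\cite[Section~3]{SL}. It is therefore natural to ask which subgroups of $AN$ or $N$ are Ricci solitons. Dom\'inguez-V\'azquez, Sanmart\'in-L\'opez and Tamaru~\cite{DST} answered this for codimension one subgroups of $AN$ and of generalized Heisenberg groups. Cidre-D\'iaz and Sanmart\'in-L\'opez~\cite{CS} studied subgroups of any codimension in complex hyperbolic spaces. Codimension one subgroups of $N$ were classified by Sanmart\'in-L\'opez~\cite{SL}, and his is the only proof that we know of. The purpose of this article is to give a much shorter one.

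In the statement, $\Pi$ is the set of simple restricted roots and $\g{g}_\alpha$ is the root space of $\alpha$. Lie subgroups are taken to be connected.

\begin{MainTheorem}
Let $M\cong AN$ be an irreducible symmetric space of non-compact type, $S$ a Lie subgroup of $N$ of codimension one, and $\xi$ a unit vector in the Lie algebra of $N$ normal to $S$. The metric induced on $S$ is a Ricci soliton exactly in the following cases:
\begin{enumerate}[{\rm (i)}]
\item $M$ is $\R H^n$ or $\C H^n$ with $n\geq2$, $\HH H^2$ or $\OO H^2$.\label{main:1}
\item $\rank M\geq 2$ and $\xi$ spans $\g{g}_\alpha$ for some $\alpha\in\Pi$.\label{main:2}
\item $M$ is $SL_3(\HH)/Sp_3$ or $E_6^{-26}/F_4$, and $\xi$ lies in a simple root space.\label{main:3}
\item $M$ is $SO_5(\C)/SO_5$, $SO^0_{2,2+n}/SO_2SO_{2+n}$ with $n\geq2$, or $Sp_{2,2}/Sp_2Sp_2$, and $\xi$ lies in the root space of the short simple root.\label{main:4}
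\item $M$ is $SL_3(\R)/SO_3$, $SL_3(\C)/SU_3$ or $SO^0_{2,3}/SO_2SO_3$.\label{main:5}
\item $M$ is $SL_4(\R)/SO_4$, $SL_4(\C)/SU_4$ or $SL_4(\HH)/Sp_4$, and $\xi=2^{-1/2}(\xi_\alpha+\xi_\beta)$, where $\alpha,\beta$ are the two orthogonal simple roots and $\xi_\alpha\in\g{g}_\alpha$, $\xi_\beta\in\g{g}_\beta$ are unit vectors.\label{main:6}
\end{enumerate}
\end{MainTheorem}

\begin{remark}
This is the Main Theorem of~\cite{SL} with one necessary correction: the space $Sp_{2,2}/Sp_2Sp_2$ is absent from item~(\ref{main:4}) there. It is overlooked at the end of the proof of~\cite[Proposition~7.2]{SL}, where the spaces with root system $B_2=C_2$ are listed. For every other $M$ the two statements coincide. In Remark~\ref{remark:sp22} we confirm the additional example by a direct computation.
\end{remark}

The proof in~\cite{SL} applies the Gauss equation to $S\subset N\subset AN$ and computes the Ricci operator piece by piece. It then tests the derivation condition through a long sequence of cases, according to the set $\Phi\subset\Pi$ of roots on which $\xi$ is supported. One obstacle is that the derivation which makes $N$ a nilsoliton need not preserve the Lie algebra $\g{s}$ of $S$, and its projection to $\g{s}$ is hard to handle.

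We do not project. We write the candidate derivation as $\ad Z+F$, where $Z$ lies in the Lie algebra of $A$ and both summands are maps from $\g{s}$ to the Lie algebra of $N$. The first summand drops out of the Leibniz rule, and the second is a scalar outside the root spaces of $\Phi$. The Leibniz rule then forces $F$ to vanish on the remaining part of $\g{s}$ whenever $\Phi\neq\Pi$. This settles all proper subsets $\Phi$ at once and produces the types $A_2$, $B_2$ and $A_3$ from a single inequality. If $\Phi=\Pi$, one matrix entry of $F$ excludes rank at least three, and ranks one and two need only short computations.

Several ingredients come from earlier work. From~\cite{SL} we take the set $\Phi$, the vectors $\eta_{\alpha,\beta}$ and condition~(a) of Proposition~\ref{proposition:criterion} (Lemma~6.1 there). Our tests in rank at least three and in type $B_2$ are versions of Propositions~6.3, 6.10 and~6.13 there. Comparing the Ricci operators of a nilpotent Lie algebra and of an ideal through the commutator of $\ad\xi$ with its adjoint is an idea of Tamaru~\cite[Lemma~5.2]{Ta}, developed by Kerr and Payne~\cite{KP}. The two-step criterion in Proposition~\ref{proposition:twostep} is~\cite[Proposition~3.1]{DST}, and that proposition is a special case of~\cite[Theorem~B]{DST}. We prove everything that we need from these papers.

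Section~\ref{section:preliminaries} collects the standard facts that we use. Section~\ref{section:setting} describes $\g{s}$ and the Ricci operator of $N$. Section~\ref{section:ricci} derives the soliton criterion, which is solved in Section~\ref{section:investigation}. The results are assembled in Section~\ref{section:proof}.

\section{Preliminaries}\label{section:preliminaries}

We refer to~\cite[Chapters~II and~VI]{K} for background. Let $\g{g}=\g{k}\oplus\g{p}$ be the Cartan decomposition of the Lie algebra of $G$, with Cartan involution $\theta$ and Killing form $B$. Fix a maximal abelian subspace $\g{a}\subset\g{p}$. Let $\Sigma\supset\Sigma^+\supset\Pi$ be the sets of restricted, positive and simple roots, and put $m_\mu=\dim\g{g}_\mu$. The Lie algebra of $N$ is $\g{n}=\bigoplus_{\mu\in\Sigma^+}\g{g}_\mu$.

We write $X^*=-\theta X$ and use the inner product $\langle X,Y\rangle=B(X,Y^*)$ on $\g{g}$. The root spaces are mutually orthogonal, and $\ad X^*$ is the adjoint of $\ad X$. The metric that $M$ induces on $N$ is a constant multiple of $\langle\cdot,\cdot\rangle|_{\g{n}}$. Rescaling does not affect the Main Theorem, so we take the constant to be one. The symbol $\ominus$ denotes orthogonal complement.

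For a linear form $\mu$ on $\g{a}$, let $H_\mu\in\g{a}$ be its dual vector, and put $\langle\mu,\nu\rangle=\langle H_\mu,H_\nu\rangle$. If $X\in\g{g}_\mu$, then $X^*\in\g{g}_{-\mu}$ and $[X,X^*]=|X|^2H_\mu$. By adjointness,
\begin{equation}\label{eq:basic}
|[X^*,Y]|^2-|[X,Y]|^2=\langle[[X,X^*],Y],Y\rangle\qquad\text{for all }X,Y\in\g{g}.
\end{equation}
For $X\in\g{g}_\mu$ and $Y\in\g{g}_\nu$, the right-hand side is $\langle\mu,\nu\rangle|X|^2|Y|^2$.

\begin{lemma}\label{lemma:brackets}
Let $\mu,\nu\in\Sigma$ and $0\neq X\in\g{g}_\mu$.
\begin{enumerate}[{\rm (i)}]
\item If $\langle\mu,\nu\rangle<0$, then $\ad X$ is injective on $\g{g}_\nu$.\label{brackets:1}
\item If $\mu+\nu\in\Sigma$, then $[X,\g{g}_\nu]\neq0$.\label{brackets:2}
\item $[\g{n},\g{n}]=\bigoplus_{\lambda\in\Sigma^+\setminus\Pi}\g{g}_\lambda$.\label{brackets:3}
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion~(\ref{brackets:1}) follows from~\eqref{eq:basic}. Thus, if $\lambda\in\Sigma$ and $\langle\mu,\lambda\rangle>0$, then $\ad X^*$ is injective on $\g{g}_\lambda$, and so $[X,\g{g}_{\lambda-\mu}]=\g{g}_\lambda$. Taking $\lambda=\mu+\nu$ proves~(\ref{brackets:2}) in the case $\langle\mu,\nu\rangle\geq0$ not covered by~(\ref{brackets:1}). For~(\ref{brackets:3}), note that every $\lambda\in\Sigma^+\setminus\Pi$ has positive inner product with some simple root $\mu$.
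\end{proof}

The root system $\Sigma$ is irreducible and may be non-reduced. Its Dynkin diagram is a tree with at most one multiple edge, and the sum of the vertices of any path in it is a root. Two positive roots with negative inner product add up to a root, and the difference of two simple roots is never a root. We write $A_{\mu,\nu}=2\langle\mu,\nu\rangle/|\mu|^2$.

Put $\rho=\frac12\sum_{\mu\in\Sigma^+}m_\mu\mu$. The reflection in $\alpha\in\Pi$ permutes $\Sigma^+\setminus\{\alpha,2\alpha\}$ and preserves multiplicities, so $2\langle\rho,\alpha\rangle=(m_\alpha+2m_{2\alpha})|\alpha|^2$. Roots of equal length are conjugate under the Weyl group. Hence
\begin{equation}\label{eq:rho}
\langle\rho,\alpha\rangle=\langle\rho,\beta\rangle\qquad\text{if }\alpha,\beta\in\Pi\text{ and }|\alpha|=|\beta|.
\end{equation}

The spaces of rank one are the hyperbolic spaces $\R H^n$, $\C H^n$, $\HH H^n$ ($n\geq 2$) and $\OO H^2$. We also need the following part of the classification~\cite[Chapter~X, Table~VI]{He}. For $B_2$, the multiplicities are listed as (short, long).
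\begin{equation}\label{eq:table}
\begin{array}{c|l|l}
\Sigma & M & \text{multiplicities}\\ \hline
A_2 & SL_3(\R)/SO_3,\ SL_3(\C)/SU_3,\ SL_3(\HH)/Sp_3,\ E_6^{-26}/F_4 & 1,\ 2,\ 4,\ 8\\
A_3 & SL_4(\R)/SO_4,\ SL_4(\C)/SU_4,\ SL_4(\HH)/Sp_4 & 1,\ 2,\ 4\\
B_2 & SO^0_{2,2+n}/SO_2SO_{2+n}\ (n\geq1) & (n,1)\\
B_2 & SO_5(\C)/SO_5,\ Sp_{2,2}/Sp_2Sp_2 & (2,2),\ (4,3)
\end{array}
\end{equation}

Finally, the Ricci operator of a nilpotent metric Lie algebra with orthonormal basis $\{E_i\}$ is given by~\cite[7.38]{Be}
\begin{equation}\label{eq:ricci}
\langle\Ric X,X\rangle=-\frac12\sum_i|[X,E_i]|^2+\frac14\sum_{i,j}\langle[E_i,E_j],X\rangle^2.
\end{equation}

\section{General setting}\label{section:setting}

Let $\g{s}=\g{n}\ominus\R\xi$ be the Lie algebra of $S$. A proper subalgebra of a nilpotent Lie algebra is strictly contained in its normalizer. So $\g{s}$ is an ideal, and it contains $[\g{n},\g{n}]$ because $\g{n}/\g{s}$ is abelian. By Lemma~\ref{lemma:brackets}~(\ref{brackets:3}),
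\[
\xi=\sum_{\gamma\in\Phi}a_\gamma\xi_\gamma
\]
for a non-empty subset $\Phi\subset\Pi$, unit vectors $\xi_\gamma\in\g{g}_\gamma$ and numbers $a_\gamma>0$ with $\sum a_\gamma^2=1$. We put
\[
\g{w}=\bigoplus_{\gamma\in\Phi}\g{g}_\gamma,\qquad \g{v}=\g{w}\ominus\R\xi,\qquad \g{u}=\bigoplus_{\mu\in\Sigma^+\setminus\Phi}\g{g}_\mu .
\]
Then $\g{s}=\g{v}\oplus\g{u}$ and $[\g{n},\g{n}]\subset\g{u}$. Since the difference of two simple roots is not a root,
\[
[\xi^*,\g{w}]\subset\g{g}_0,\qquad [\xi^*,\g{u}]\subset\g{n},\qquad H_\xi:=[\xi,\xi^*]=\sum_{\gamma\in\Phi}a_\gamma^2H_\gamma .
\]
For distinct $\alpha,\beta\in\Phi$, the vector $\eta_{\alpha,\beta}=a_\beta\xi_\alpha-a_\alpha\xi_\beta$ lies in $\g{v}$, and
\begin{equation}\label{eq:eta}
[\xi^*,\eta_{\alpha,\beta}]=a_\alpha a_\beta H_{\beta-\alpha}.
\end{equation}

The following formula is well known, and is usually deduced from the fact that $AN$ is Einstein (see~\cite[Lemma~1.4]{Wo}). Here is a direct proof.

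\begin{lemma}\label{lemma:ricN}
The Ricci operator of $N$ is $\Ric^N=\ad H_\rho-\frac14\id$.
\end{lemma}

\begin{proof}
Let $\{E_i\}$ be an orthonormal basis of $\g{n}$ made of root vectors, and let $X\in\g{n}$. Split $T=\ad X$ into blocks according to $\g{g}=\theta\g{n}\oplus\g{g}_0\oplus\g{n}$; note that $T(\g{g}_0\oplus\g{n})\subset\g{n}$. Let $p$, $q$, $r$ be the squared Hilbert--Schmidt norms of the blocks $\g{n}\to\g{n}$, $\theta\g{n}\to\g{n}$, $\g{g}_0\to\g{n}$. Then $p=\sum|[X,E_i]|^2$ and $q=\sum\langle[X,E_i^*],E_j\rangle^2=\sum\langle X,[E_i,E_j]\rangle^2$.

As $T^*=-\theta T\theta$, the remaining blocks $\theta\g{n}\to\theta\g{n}$ and $\theta\g{n}\to\g{g}_0$ have squared norms $p$ and $r$. Hence $|X|^2=\tr TT^*=2p+q+2r$. Next, put $W=[X,X^*]\in\g{p}$. By~\eqref{eq:basic},
\[
q+r=\sum_i\bigl(|T^*E_i|^2-|TE_i|^2\bigr)=\sum_i\langle[W,E_i],E_i\rangle=2\langle H_\rho,W\rangle=2\langle[H_\rho,X],X\rangle,
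\]
since only the $\g{a}$-component of $W$ contributes to the sum. Now~\eqref{eq:ricci} gives
\[
\langle\Ric^NX,X\rangle=-\tfrac12p+\tfrac14q=\tfrac12(q+r)-\tfrac14(2p+q+2r)=\langle[H_\rho,X],X\rangle-\tfrac14|X|^2.\qedhere
\]
\end{proof}

\section{The Ricci operator of $S$}\label{section:ricci}

From now on, $\Ric$ denotes the Ricci operator of $S$. Given $c\in\R$, define a linear map $F\colon\g{s}\to\g{n}$ by $F|_{\g{u}}=c\id$ and
\begin{equation}\label{eq:F}
FX=cX+\tfrac12[\xi,[\xi^*,X]]-\langle X,[H_\rho,\xi]\rangle\,\xi\qquad\text{for }X\in\g{v}.
\end{equation}
Observe that $F\g{v}\subset\g{w}$ and that
\begin{equation}\label{eq:positive}
\langle FX,X\rangle=c|X|^2+\tfrac12|[\xi^*,X]|^2\qquad\text{for }X\in\g{v}.
\end{equation}

\begin{proposition}\label{proposition:ricS}
Let $Z=H_\rho-\frac12H_\xi$. Then $\Ric+(c+\frac14)\id=(\ad Z)|_{\g{s}}+F$.
\end{proposition}

\begin{proof}
Extend an orthonormal basis of $\g{s}$ by $\xi$, and apply~\eqref{eq:ricci} to $\g{s}$ and to $\g{n}$. For $X\in\g{s}$ this gives
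\begin{equation}\label{eq:comparison}
\langle\Ric X,X\rangle=\langle\Ric^NX,X\rangle+\tfrac12|[\xi,X]|^2-\tfrac12|[\xi^*,X]_{\g{n}}|^2,
\end{equation}
where subscripts denote orthogonal projections. We have $|[\xi^*,X]_{\g{n}}|^2=|[\xi^*,X]|^2-|[\xi^*,X_{\g{v}}]|^2$. So Lemma~\ref{lemma:ricN} and~\eqref{eq:basic} yield
\[
\langle\Ric X,X\rangle+\tfrac14|X|^2=\langle[Z,X],X\rangle+\tfrac12|[\xi^*,X_{\g{v}}]|^2 .
\]
By polarization, $\Ric X+\frac14X$ is the projection to $\g{s}$ of $[Z,X]+\frac12[\xi,[\xi^*,X_{\g{v}}]]$. If $X\in\g{u}$, this vector already lies in $\g{s}$. If $X\in\g{v}$, its inner product with $\xi$ is
\[
\langle X,[Z,\xi]+\tfrac12[\xi,[\xi^*,\xi]]\rangle=\langle X,[Z+\tfrac12H_\xi,\xi]\rangle=\langle X,[H_\rho,\xi]\rangle.\qedhere
\]
\end{proof}

Call a root $\gamma\in\Phi$ \emph{active} if $\gamma+\mu$ is a root for some $\mu\in\Sigma^+\setminus\Phi$.

\begin{proposition}\label{proposition:criterion}
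$S$ is a Ricci soliton if and only if there is $c\in\R$ such that:
\begin{enumerate}[{\rm (a)}]
\item $c=0$ or $\g{u}$ is abelian;
\item $F\g{v}$ is orthogonal to $\g{g}_\gamma$ for every active $\gamma\in\Phi$;
\item $[FX,Y]+[X,FY]=c[X,Y]$ for all $X,Y\in\g{v}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\ad Z$ is a derivation of $\g{n}$, and $F=c\id$ on $[\g{s},\g{s}]\subset\g{u}$. By Proposition~\ref{proposition:ricS}, $\Ric+(c+\frac14)\id$ is therefore a derivation of $\g{s}$ if and only if the identity in~(c) holds for all $X,Y\in\g{s}$. For $X,Y\in\g{u}$ it says that $c[X,Y]=0$, which is~(a). For $X\in\g{v}$ and $Y\in\g{u}$ it says that $[FX,Y]=0$. When $Y$ is a root vector, the components of $FX$ contribute to different root spaces. So this last condition is equivalent to~(b), by Lemma~\ref{lemma:brackets}~(\ref{brackets:2}).
\end{proof}

\begin{corollary}\label{corollary:abelian}
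Suppose that $\g{v}\neq0$ and that all roots of $\Phi$ are active. If $S$ is a Ricci soliton, then $\g{u}$ is abelian.
\end{corollary}

\begin{proof}
Some $X\in\g{v}$ satisfies $[\xi^*,X]\neq0$. This follows from~\eqref{eq:eta} if $|\Phi|\geq2$, and from Lemma~\ref{lemma:brackets}~(\ref{brackets:1}) applied to $-\alpha$ and $\alpha$ if $\Phi=\{\alpha\}$. By~(b) we have $FX=0$, so $c<0$ by~\eqref{eq:positive}. Now use~(a).
\end{proof}

\section{Investigation of the soliton condition}\label{section:investigation}

We first deal with all proper subsets $\Phi$ of $\Pi$.

\begin{proposition}\label{proposition:proper}
Let $\Phi\neq\Pi$. Then $S$ is a Ricci soliton if and only if one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $\g{v}=0$, that is, $\xi$ spans a simple root space.\label{proper:1}
\item $\Sigma$ is of type $A_2$, or $\Sigma$ is of type $B_2$ and $\Phi$ consists of the short simple root.\label{proper:2}
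\item $\Sigma$ is of type $A_3$, $\Phi$ consists of the two orthogonal simple roots, and both coefficients $a_\gamma$ are equal.\label{proper:3}
\end{enumerate}
\end{proposition}

\begin{proof}
If $\g{v}=0$, then (a)--(c) hold with $c=0$. Assume that $\g{v}\neq0$, and fix $\beta\in\Pi\setminus\Phi$. Every $\gamma\in\Phi$ is active: if $\gamma,\gamma_1,\dots,\gamma_k=\beta$ is the path from $\gamma$ to $\beta$ in the Dynkin diagram, take $\mu=\gamma_1+\dots+\gamma_k$. So condition~(b) means that $F\g{v}=0$.

Suppose that $S$ is a Ricci soliton. By Corollary~\ref{corollary:abelian} and Lemma~\ref{lemma:brackets}~(\ref{brackets:2}),
\begin{equation}\label{eq:star}
\beta+\mu\notin\Sigma,\quad\text{and hence}\quad\langle\beta,\mu\rangle\geq0,\qquad\text{for all }\mu\in\Sigma^+\setminus\Phi.
\end{equation}
In particular $2\beta\notin\Sigma$. Let $\gamma$ be a neighbour of $\beta$ in the diagram. By~\eqref{eq:star}, $\gamma\in\Phi$ and $2\gamma\notin\Sigma$. Moreover $\gamma$ has no other neighbour $\gamma'$, as $\langle\beta,\gamma+\gamma'\rangle$ would be negative. Thus $\Sigma$ is reduced, the diagram is a star with centre $\beta$, and $\Phi=\Pi\setminus\{\beta\}$ consists of mutually orthogonal roots. Reflecting $\beta$ in all of them, we obtain the root $\mu=\beta-\sum_{\gamma\in\Phi}A_{\gamma,\beta}\gamma$ in $\Sigma^+\setminus\Phi$, and~\eqref{eq:star} gives
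\[
0\leq A_{\beta,\mu}=2-\sum_{\gamma\in\Phi}A_{\gamma,\beta}A_{\beta,\gamma}.
\]
So the diagram has at most two lines, and $\Sigma$ is of type $A_2$, $B_2$ or $A_3$. In type $B_2$ the root $\beta$ is long, since otherwise $\beta+(\beta+\gamma)$ would be a root.

It remains to solve (a)--(c) for these three pairs $(\Sigma,\Phi)$. In each of them, $\beta$ has coefficient one in every root of $\Sigma^+\setminus\Phi$, and $\g{w}$ is abelian. Hence (a) and~(c) hold for all $c$. The roots of $\Phi$ have equal length, so $[H_\rho,\xi]\in\R\xi$ by~\eqref{eq:rho}. For $X\in\g{v}$ we have $[\xi,X]=0$, and~\eqref{eq:F} becomes
\[
FX=cX+\tfrac12[H_\xi,X]=\sum_{\gamma\in\Phi}\bigl(c+\tfrac12a_\gamma^2|\gamma|^2\bigr)X_{\g{g}_\gamma}.
\]
Since $\g{v}$ has non-zero projection to each $\g{g}_\gamma$ with $\gamma\in\Phi$, we can achieve $F\g{v}=0$ if and only if all the $a_\gamma$ are equal. This is automatic when $|\Phi|=1$.
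\end{proof}

We turn to $\Phi=\Pi$, starting with the case in which $\g{n}$ is at least three-step nilpotent.

\begin{proposition}\label{proposition:full}
Let $\Phi=\Pi$, and assume that $\Sigma$ has rank at least two and is not of type~$A_2$. Then $S$ is a Ricci soliton if and only if $\Sigma$ is of type $B_2$ with all multiplicities one.
\end{proposition}

\begin{proof}
\emph{Rank at least three.} The diagram contains a path $\gamma,\alpha,\beta$ with $|\alpha|=|\beta|$. By~\eqref{eq:rho} and~\eqref{eq:eta},
\[
F\eta_{\alpha,\beta}=c\,\eta_{\alpha,\beta}+\tfrac12a_\alpha a_\beta[H_{\alpha-\beta},\xi].
\]
The $\g{g}_\gamma$-component of this vector is $\frac12a_\alpha a_\beta a_\gamma\langle\alpha,\gamma\rangle\xi_\gamma\neq0$. But $\gamma$ is active, because $\gamma+(\alpha+\beta)$ is a root. So (b) fails.

In rank two, write $\Pi=\{\alpha,\beta\}$ with $|\alpha|<|\beta|$. Then $\alpha$ is active, because $\alpha+(\alpha+\beta)$ is a root.

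\emph{Types $G_2$ and $BC_2$.} In $G_2$, the sums $\beta+(3\alpha+\beta)$ and $(\alpha+\beta)+(2\alpha+\beta)$ are roots. In $BC_2$, so are $\beta+2\alpha$ and $(\alpha+\beta)+(\alpha+\beta)$. In both cases $\beta$ is active and $\g{u}$ is not abelian, so Corollary~\ref{corollary:abelian} shows that $S$ is not a Ricci soliton.

\emph{Type $B_2$.} Here $\g{u}$ is abelian and $\beta$ is not active. So (a) holds, and (b) means that $F\g{v}\subset\g{g}_\beta$. Put $a=a_\alpha$, $b=a_\beta$ and $\eta=b\xi_\alpha-a\xi_\beta$. If $m_\alpha=m_\beta=1$, then $\g{v}=\R\eta$, so (c) is trivial, and we can choose $c$ to make the $\g{g}_\alpha$-component of $F\eta$ vanish. Thus $S$ is a Ricci soliton. Conversely, assume (b) and~(c).

Suppose that there is $0\neq Y\in\g{g}_\beta\ominus\R\xi_\beta$. The $\g{g}_\alpha$-component of $FY$ is
\[
\tfrac12ab\,[\xi_\alpha,[\xi_\beta^*,Y]]=\tfrac12ab\,[\xi_\beta^*,[\xi_\alpha,Y]].
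\]
It is non-zero by Lemma~\ref{lemma:brackets}~(\ref{brackets:1}), as $\langle\alpha,\beta\rangle<0$ and $\langle-\beta,\alpha+\beta\rangle<0$. This contradicts~(b). Hence $\g{g}_\beta=\R\xi_\beta$.

Suppose now that there is a unit vector $X\in\g{g}_\alpha\ominus\R\xi_\alpha$. Then
\[
\langle FX,\xi_\beta\rangle=\tfrac12\langle X,[\xi,[\xi^*,\xi_\beta]]\rangle=\tfrac12b\,\langle X,[H_\beta,\xi]\rangle=0,
\]
so $FX=0$ by~(b). Since $[\xi_\alpha,X]=0$, equations~\eqref{eq:positive} and~\eqref{eq:basic} give $c=-\frac12a^2|\alpha|^2$. On the other hand, (c) gives $[X,F\eta]=c[X,\eta]=-ac[X,\xi_\beta]$. As $F\eta\in\R\xi_\beta$ and $[X,\xi_\beta]\neq0$, we get $F\eta=-ac\,\xi_\beta$. By~\eqref{eq:positive} and~\eqref{eq:eta},
\[
a^2c=\langle F\eta,\eta\rangle=c+\tfrac12a^2b^2|\alpha-\beta|^2,
\]
that is, $c=-\frac12a^2|\alpha-\beta|^2$. This is impossible, because $|\alpha-\beta|>|\alpha|$. Hence $m_\alpha=1$.
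\end{proof}

In the remaining cases $\g{n}$ is abelian or two-step nilpotent.

\begin{proposition}\label{proposition:twostep}
Let $\Phi=\Pi$.
\begin{enumerate}[{\rm (i)}]
\item If $\rank M=1$, then $S$ is a Ricci soliton if and only if $M$ is not $\HH H^n$ with $n\geq3$.\label{twostep:1}
\item If $\Sigma$ is of type $A_2$, then $S$ is a Ricci soliton if and only if the multiplicity is $1$ or~$2$.\label{twostep:2}
\end{enumerate}
\end{proposition}

\begin{proof}
If $M=\R H^n$, then $\g{s}$ is abelian and $S$ is flat. Otherwise $\g{u}$ is the root space of the highest root $\delta$, and it is central in $\g{n}$. By Proposition~\ref{proposition:ricS}, $\Ric$ is a scalar $r'$ on $\g{u}$, and so it preserves $\g{v}$. By Lemma~\ref{lemma:ricN} and~\eqref{eq:rho}, $\Ric^N$ is a scalar $r$ on $\g{w}$.

The map $L=\ad\xi\colon\g{w}\to\g{u}$ satisfies $LL^*=(\ad H_\xi)|_{\g{u}}=\kappa\id$, where $\kappa=\delta(H_\xi)>0$. Put
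\[
\g{v}_0=\ker L\ominus\R\xi,\qquad\g{v}_1=\g{w}\ominus\ker L .
\]
Then $\g{v}=\g{v}_0\oplus\g{v}_1$, and $L^*L$ is $\kappa$ times the projection to $\g{v}_1$. By~\eqref{eq:comparison}, $\Ric$ is the scalar $r+i\kappa/2$ on $\g{v}_i$, for $i=0,1$. So $\Ric-k\id$ is a derivation if and only if $k=2r-r'+(i+j)\kappa/2$ whenever $[\g{v}_i,\g{v}_j]\neq0$. Therefore \emph{$S$ is a Ricci soliton if and only if at most one of the spaces $[\g{v}_0,\g{v}_0]$, $[\g{v}_0,\g{v}_1]$, $[\g{v}_1,\g{v}_1]$ is non-zero.}

(\ref{twostep:1}) Let $M=\FF H^n$ with $\FF\neq\R$. In the standard model (see~\cite{BTV}) we have, up to scale, $\g{w}=\FF^{n-1}$ with its Euclidean norm, $\g{u}=\im\FF$, and $[x,y]=\im\sum\bar x_ly_l$. Hence $\g{v}_0=\{y:\sum\bar\xi_ly_l=0\}$. If $n=2$, then $\g{v}_0=0$ and $S$ is a Ricci soliton. If $n\geq3$, then $\FF$ is $\C$ or $\HH$, and $\g{v}_1=\xi\cdot\im\FF$ commutes with $\g{v}_0$. For $\FF=\C$ the line $\g{v}_1$ is abelian, so $S$ is a Ricci soliton. For $\FF=\HH$ it is not, because $[\xi\mathbf{i},\xi\mathbf{j}]\neq0$ and $[y,y\mathbf{i}]\neq0$ for $0\neq y\in\g{v}_0$.

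(\ref{twostep:2}) Write $\Pi=\{\alpha,\beta\}$ and $\xi=a\xi_\alpha+b\xi_\beta$. By~\eqref{eq:basic}, $|[X,Y]|^2=-\langle\alpha,\beta\rangle|X|^2|Y|^2$ for $X\in\g{g}_\alpha$ and $Y\in\g{g}_\beta$. All multiplicities are equal, so we can identify $\g{g}_\alpha$, $\g{g}_\beta$ and $\g{u}$ with one Euclidean space $\FF$ through the similarities $X\mapsto[X,\xi_\beta]$ and $Y\mapsto[\xi_\alpha,Y]$. The bracket $\g{g}_\alpha\times\g{g}_\beta\to\g{u}$ becomes a product on $\FF$ with $|xy|=|x||y|$, and both $\xi_\alpha$ and $\xi_\beta$ become its unit element. By Hurwitz's theorem~\cite[Theorem~1]{Ba}, $\FF$ is $\R$, $\C$, $\HH$ or $\OO$. Now $\g{w}=\FF^2$, $\xi=(a,b)$ and $[(x,y),(x',y')]=xy'-x'y$, so
\[
\g{v}_0=\{(at,bt):t\in\im\FF\},\qquad\g{v}_1=\{(bt,-at):t\in\FF\}.
\]
In either space, the bracket of the vectors with parameters $t$ and $t'$ is $\pm ab(tt'-t't)$. Thus both spaces are abelian if $\FF$ is $\R$ or $\C$, and neither is abelian if $\FF$ is $\HH$ or $\OO$.
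\end{proof}

\section{Proof of the Main Theorem}\label{section:proof}

\begin{proof}[Proof of the Main Theorem]
In rank one, $\Phi=\Pi$ and Proposition~\ref{proposition:twostep}~(\ref{twostep:1}) gives item~(\ref{main:1}). Let $\rank M\geq2$. We use the table~\eqref{eq:table} to pass from root systems to spaces.

If $\Phi=\Pi$, then Propositions~\ref{proposition:full} and~\ref{proposition:twostep}~(\ref{twostep:2}) show that $S$ is a Ricci soliton exactly when $M$ is one of the spaces in item~(\ref{main:5}).

If $\Phi\neq\Pi$, we apply Proposition~\ref{proposition:proper}. Its case~(\ref{proper:1}) is item~(\ref{main:2}), and its case~(\ref{proper:3}) is item~(\ref{main:6}). Its case~(\ref{proper:2}) consists of items~(\ref{main:3}) and~(\ref{main:4}), together with subgroups for which $M$ is as in item~(\ref{main:5}). Finally, for the spaces in item~(\ref{main:5}), every $S$ with $\Phi\neq\Pi$ falls under case~(\ref{proper:1}) or~(\ref{proper:2}), since either $\Sigma$ is of type $A_2$ or all multiplicities are one.
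\end{proof}

\begin{remark}\label{remark:sp22}
The example missing from~\cite{SL} can be checked independently of the above proof. Realize $\g{sp}_{2,2}$ as the quaternionic matrices $\left(\begin{smallmatrix}P&Q\\R&-\bar P^t\end{smallmatrix}\right)$ with $2\times2$ blocks and $Q$, $R$ skew-Hermitian. Then $\g{n}$ is given by
\[
R=0,\qquad P=\begin{pmatrix}0&x/\sqrt2\\0&0\end{pmatrix},\qquad Q=\begin{pmatrix}z&y/\sqrt2\\-\bar y/\sqrt2&w\end{pmatrix},
\]
with $x,y\in\HH$ and $w,z\in\im\HH$. Up to scale, the metric is $|x|^2+|w|^2+|y|^2+|z|^2$. The coordinates $x,w,y,z$ correspond to the roots $\alpha$, $\beta$, $\alpha+\beta$, $2\alpha+\beta$, with $\alpha$ short. The only non-zero brackets are $[x,w]=xw$, in the $y$-space, and $[x,y]=\im(y\bar x)$, in the $z$-space.

Let $\g{s}$ be the $13$-dimensional subalgebra defined by $x\in\im\HH$. By~\eqref{eq:ricci}, its Ricci operator acts on the $x$-, $w$-, $y$- and $z$-spaces as $-3$, $-\frac32$, $0$ and $\frac32$. So $\Ric+\frac92\id$ acts on them as $\frac32$ times $1$, $2$, $3$ and $4$, and it is a derivation.
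\end{remark}

\end{document}
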